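\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}_0}

\begin{document}
\title{A short proof of the Birkhoff theorem\\ for upper Furstenberg families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We derive the Birkhoff-type theorem of Bonilla and Grosse-Erdmann, in full generality, from two set identities and Baire's theorem. The argument is a shortened form of theirs, and it shows in addition that their two transitivity conditions are equivalent for arbitrary sequences of mappings. We then simplify the proof of the principal application, the characterization of $\A$-hypercyclic weighted backward shifts. The sufficiency part turns out to need neither a sequence space nor a basis.
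\end{abstract}

\section{Introduction}

By the Birkhoff transitivity theorem, an operator on an F-space that has one dense orbit has a residual set of vectors with dense orbit. Bayart and Ruzsa \cite[Proposition 21]{BaRu15} found the same phenomenon for upper frequent hypercyclicity, a notion due to Shkarin \cite{Shk09}. Bonilla and Grosse-Erdmann \cite[Theorem 15]{BoGr18} then obtained a Birkhoff-type characterization, valid for all of what they call upper Furstenberg families. From this main theorem they deduced a hypercyclicity criterion, and from the criterion a characterization for weighted shifts.

The later work that we know of keeps their method. Grosse-Erdmann \cite{Gro19} adapts one implication to orbits that approximate a subspace, and Leonetti \cite{Leo24} has related results for ideals on $\N$. Closest to our presentation are Bayart and Matheron \cite{BaMa26}, who describe upper families as unions of left translation-invariant $G_\delta$ families and argue with $G_\delta$-sets of vectors. In non-linear dynamics, families that produce $G_\delta$-sets in this way were considered earlier by Xiong, L\"u and Tan \cite{XLT07}.

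Our purpose is to shorten the proof of the main theorem of \cite{BoGr18}. We write the relevant sets explicitly as unions of finite intersections of open sets. This replaces the neighbourhood argument of the original proof. It also identifies both transitivity conditions with the density of one $G_\delta$-set, and for the converse it remains only to see that this set contains an orbit. Nothing is quoted apart from Baire's theorem.

The extent of the gain should be stated plainly. The original proof is already short, and we have not found a different method: ours is a more economical version of the same category argument. Baire's theorem, at least, cannot be circumvented, since it follows from the result. The simplification is more substantial for weighted shifts. There we dispense with the criterion, the forward shift, the rearrangement of double sums and the conjugacy used in \cite{BoGr18}, and we obtain a more general statement.

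Section \ref{s-fur} fixes the notation, and Section \ref{s-Bir} contains the whole proof of the main theorem. The criterion is recovered in Section \ref{s-AHC}, and shifts are treated in Section \ref{s-shift}. The examples in Section \ref{s-ex} show that each ingredient left in Section \ref{s-Bir} is needed. Results of \cite{BoGr18} are numbered as in its arXiv version.

\section{Furstenberg families and return sets}\label{s-fur}

The following notions are taken from \cite{BoGr18}. For $A\subset\N$ and $m\geq 0$ we write $A-m=\{n\geq 0: n+m\in A\}$.

\begin{definition}\label{d-upper}
A \textit{Furstenberg family} is a non-empty collection $\A$ of subsets of $\N$ that is closed under taking supersets. It is \textit{upper} if $\varnothing\notin\A$ and
\[
\A=\bigcup_{\delta\in D}\A_\delta,\qquad \A_\delta=\bigcap_{\mu\in M}\A_{\delta,\mu},
\]
where $M$ is countable and the following hold:
\begin{itemize}
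\item[(U1)] to each $A\in\A_{\delta,\mu}$ there corresponds a finite set $F$ such that all supersets of $A\cap F$ lie in $\A_{\delta,\mu}$;
\item[(U2)] for each $A\in\A$, the sets $A-m$, $m\geq 0$, lie in a common $\A_\delta$.
\end{itemize}
An upper family is \textit{uniformly finitely invariant} (\textit{u.f.i.}) if, for each $A\in\A$, the sets $A\setminus[0,m]$, $m\geq 0$, lie in a common $\A_\delta$.
\end{definition}

\begin{definition}
Given continuous mappings $T_n:X\to Y$, $n\geq 0$, an open set $V\subset Y$ and a collection $\mathcal{B}$ of subsets of $\N$, put
\[
N(x,V)=\{n\geq 0: T_nx\in V\},\qquad R(V,\mathcal{B})=\{x\in X: N(x,V)\in\mathcal{B}\}.
\]
A point is \textit{$\A$-universal} if it lies in $R(V,\A)$ for every non-empty open set $V$. A mapping $T:X\to X$ is \textit{$\A$-hypercyclic} if $(T^n)$ has an $\A$-universal point.
\end{definition}

The sets of positive upper density lead to upper frequent hypercyclicity, and those of positive upper Banach density to reiterative hypercyclicity.

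All spaces are assumed to be non-empty, and a set is \textit{residual} if it contains a dense $G_\delta$-set. Baire's theorem says that, in a complete metric space, countably many dense open sets have a dense intersection. Hence countably many residual sets have a residual intersection.

\section{The Birkhoff theorem}\label{s-Bir}

Here is \cite[Theorem 15]{BoGr18}, with the implication (b) $\Longrightarrow$ (a) for general sequences added.

\begin{theorem}[Bonilla and Grosse-Erdmann]\label{t-Bir}
Let $(T_n)_{n\geq 0}$ be a sequence of continuous mappings from a complete metric space $X$ to a separable metric space $Y$, and let $\A$ be an upper Furstenberg family, represented as in Definition \ref{d-upper}. In the following assertions, $U\subset X$ and $V\subset Y$ range over the non-empty open sets.
\begin{itemize}
\item[\rm (a)] Each $V$ admits a $\delta\in D$ such that every $U$ contains a point $x$ with $N(x,V)\in\A_\delta$.
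\item[\rm (b)] Each $V$ admits a $\delta\in D$ such that, for every $\mu\in M$, every $U$ contains a point $x$ with $N(x,V)\in\A_{\delta,\mu}$.
\item[\rm (c)] The $\A$-universal points form a residual subset of $X$.
\item[\rm (d)] There is an $\A$-universal point.
\end{itemize}
Then \emph{(a)} $\Longleftrightarrow$ \emph{(b)} $\Longrightarrow$ \emph{(c)} $\Longrightarrow$ \emph{(d)}. If $X=Y$ and the $T_n=T^n$ are the iterates of one mapping, then also \emph{(d)} $\Longrightarrow$ \emph{(a)}.
\end{theorem}

\begin{proof}
By (U1), a set belongs to $\A_{\delta,\mu}$ exactly when it contains a finite member of $\A_{\delta,\mu}$. In other words,
\begin{equation}\label{eq-open}
R(V,\A_{\delta,\mu})=\bigcup_{\substack{F\in\A_{\delta,\mu}\\ F\text{ finite}}}\ \bigcap_{n\in F}T_n^{-1}(V).
\end{equation}
Assertion (b) asks that these open sets be dense, and (a) that their intersection over $\mu$, which is $R(V,\A_\delta)$, be dense. By Baire's theorem the two are equivalent, and they make $R(V,\A)\supset R(V,\A_\delta)$ residual. Intersecting the sets $R(V,\A)$ over a countable base of $Y$ gives (c), and (c) gives (d).

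If $y$ is $\A$-universal for $(T^n)$, then (U2) and the identity
\begin{equation}\label{eq-shift}
N(T^my,V)=N(y,V)-m
\end{equation}
place the whole orbit of $y$ in one set $R(V,\A_\delta)$. This orbit is dense because $\varnothing\notin\A$, so (a) holds.
\end{proof}

\begin{remark}
For the family of non-empty sets, the right-hand side of \eqref{eq-open} reduces to $\bigcup_{n\geq 0}T_n^{-1}(V)$, the set that appears in the usual proof of Birkhoff's theorem, see \cite[Theorem 1.16]{GrPe11}. The openness of $R(V,\A_{\delta,\mu})$ and the use of \eqref{eq-shift} are both due to \cite{BoGr18}.
\end{remark}

\section{The $\A$-Hypercyclicity Criterion}\label{s-AHC}

We turn to continuous linear operators, and $\|\cdot\|$ stands for an F-norm defining the topology of the space at hand. For completeness we include \cite[Theorem 22]{BoGr18}. In the present notation its original proof amounts to one inclusion.

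\begin{theorem}[Bonilla and Grosse-Erdmann]\label{t-AHC}
Let $(T_n)_{n\geq 0}$ be operators from an F-space $X$ to a separable metrizable topological vector space $Y$, and let $\A$ be an upper Furstenberg family. Let $X_0\subset X$ and $Y_0\subset Y$ be dense, and let $S_n:Y_0\to X$, $n\geq 0$, be mappings. Assume that to each $y\in Y_0$ and $\varepsilon>0$ one can associate $A\in\A$ and $\delta\in D$ so that
\begin{itemize}
\item[\rm (i)] for every $x\in X_0$, the set $\{n\in A:\|T_nx\|<\varepsilon\}$ contains a member of $\A_\delta$;
\item[\rm (ii)] the series $z=\sum_{n\in A}S_ny$ converges;
\item[\rm (iii)] $\|T_mz-y\|<\varepsilon$ for every $m\in A$.
\end{itemize}
Then the $\A$-universal vectors form a residual subset of $X$.
\end{theorem}

\begin{proof}
A non-empty open set $V\subset Y$ contains the open ball of some radius $2\varepsilon$ about some $y\in Y_0$. By (U1), $\A_\delta$ is closed under taking supersets. Hence the triangle inequality gives $z+X_0\subset R(V,\A_\delta)$, and Theorem \ref{t-Bir}(a) holds.
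\end{proof}

\section{Weighted shift operators}\label{s-shift}

In \cite{BoGr18}, shifts are handled by checking the criterion for every finite sequence $y$. We approximate only a single vector $f_p$ and let a polynomial in $T$ carry it to $y$. The device of applying a polynomial to an orbit is classical, see Bourdon \cite{Bou93}. Density is then obtained by adding vectors whose orbits vanish, as in Theorem \ref{t-AHC} and in \cite[Theorem 2.12]{BGLP22}. No coordinates are involved, so we can work in a setting modelled on the generalized backward shifts of Godefroy and Shapiro \cite{GoSh91}.

\begin{theorem}\label{t-shift}
Let $T$ be an operator on an F-space $X$, and let $f_n$, $n\geq 0$, be non-zero vectors with dense linear span such that $Tf_0=0$ and $Tf_n=f_{n-1}$ for $n\geq 1$. Let $\A$ be a u.f.i.~upper Furstenberg family.

\emph{(a)} Suppose that for all $p\geq 0$ and $\varepsilon>0$ there is a set $A\in\A$, $A\subset[p,\infty)$, such that
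\begin{itemize}
\item[\rm (i)] the series $z=\sum_{n\in A}f_n$ converges;
\item[\rm (ii)] for every $m\in A$, the vector $r_m=\sum_{n\in A,\,n>m}f_{n-m+p}$ satisfies $\|r_m\|<\varepsilon$.
\end{itemize}
Then $T$ is $\A$-hypercyclic.

\emph{(b)} The condition in \emph{(a)} is also necessary when $X$ is a Fr\'echet space and $(f_n)$ is an unconditional basis.
\end{theorem}

The series in (ii) is the image under $T^{m-p}$ of a tail of the series in (i), so it converges. For (b) we need the same standard facts as \cite{BoGr18}, see \cite[3.3.9]{KaGu81} and \cite[Theorem 2.17]{Rud73}. If $(f_n)$ is an unconditional basis of a Fr\'echet space, then the coefficients $u_n$ of $u=\sum_n u_nf_n$ depend continuously on $u$. Moreover, the operators $M_au=\sum_n a_nu_nf_n$, where $\sup_n|a_n|\leq 2$, are well defined and equicontinuous.

\begin{proof}
(a) Let $X_0$ be the span of the $f_n$. It is dense, so $X$ is separable. Given a non-empty open set $V$, pick $y=\sum_{j=0}^p y_jf_j\in V$. The operator $P=\sum_{j=0}^p y_jT^{p-j}$ commutes with $T$ and maps $f_p$ to $y$. By continuity, and since $f_p\neq 0$, there is $\varepsilon>0$ such that $\|u\|,\|v\|<\varepsilon$ implies
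\[
P(f_p+u)\in V\qquad\text{and}\qquad T^du-v\neq f_p\quad(1\leq d\leq p).
\]
Take the set $A$ given for these $p$ and $\varepsilon$. If $m<m+d$ are consecutive elements of $A$, then $T^dr_m-r_{m+d}=f_p$, which forces $d>p$. Thus, for $m\in A$, the operator $T^{m-p}$ annihilates every $f_n$ with $n\in A$, $n<m$, and therefore
\[
T^{m-p}Pz=P(f_p+r_m)\in V.
\]
If $x\in X_0$ then $T^kx=0$ for large $k$, so that $N(Pz+x,V)$ contains all large elements of $A-p$. Now $A-p\in\A$ by (U2), and $\A$ is u.f.i. Hence the dense set $Pz+X_0$ lies in some $R(V,\A_\delta)$, and Theorem \ref{t-Bir} applies.

(b) Here we follow \cite{BoGr18}. Given $p$ and $\varepsilon$, choose $\eta>0$ such that $\|M_au\|<\varepsilon$ whenever $\|u\|<\eta$ and $\sup_n|a_n|\leq 2$. Put $y=f_0+\dots+f_p$ and consider its open neighbourhood
\[
V=\{u\in X:\|u-y\|<\eta,\ |u_0|>\tfrac12,\ |u_p|>\tfrac12\}.
\]
Let $x$ be $\A$-universal for $(T^n)$. Since $\A$ is u.f.i., it contains $A=N(x,V)\setminus[0,p]$. For $n\in A$ we have $|x_n|>\frac12$ and $|x_{n+p}|>\frac12$.

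Setting $a_n=1/x_n$ for $n\in A$, and $0$ elsewhere, we get $M_ax=\sum_{n\in A}f_n$. This gives (i). For $m\in A$, set $b_{n-m+p}=1/x_{n+p}$ for $n\in A$, $n>m$, and $0$ elsewhere. As $b$ vanishes on $[0,p]$, we have $r_m=M_b(T^mx-y)$. This gives (ii).
\end{proof}

An F-sequence space is an F-space of scalar sequences with continuous coordinates, and $e_n$ denotes the $n$th unit sequence. For non-zero weights $w_n$, the weighted backward shift is $B_w(x_n)_{n\geq0}=(w_{n+1}x_{n+1})_{n\geq0}$. The vectors $f_n=(w_1\cdots w_n)^{-1}e_n$ satisfy $B_wf_0=0$ and $B_wf_n=f_{n-1}$. Thus Theorem \ref{t-shift} contains both Theorems 27 and 29 of \cite{BoGr18}.

\begin{corollary}
Let $B_w$ be an operator on an F-sequence space $X$ in which the $e_n$ span a dense subspace, and let $\A$ be a u.f.i.~upper Furstenberg family. For $B_w$ to be $\A$-hypercyclic it suffices that, for all $p\geq 0$ and $\varepsilon>0$, there is a set $A\in\A$, $A\subset[p,\infty)$, such that
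\[
\sum_{n\in A}\frac{e_n}{w_1\cdots w_n}\ \text{ converges}\qquad\text{and}\qquad
\Big\|\sum_{\substack{n\in A\\ n>m}}\frac{e_{n-m+p}}{w_1\cdots w_{n-m+p}}\Big\|<\varepsilon\quad(m\in A).
\]
This is also necessary when $X$ is a Fr\'echet space and $(e_n)$ is an unconditional basis.
\end{corollary}

\section{Examples}\label{s-ex}

The proof of Theorem \ref{t-Bir} rests on Baire's theorem, a countable base, (U1) and (U2). We check that none of them is superfluous. Let $\A_\infty$ be the family of infinite sets. It is upper, with $D$ a singleton, $M=\N$ and $\A_{\delta,\mu}=\{A:\text{card}\,A\geq\mu\}$.

\begin{example}
The implication (a) $\Longrightarrow$ (d) for $\A_\infty$ contains Baire's theorem. Let $G_j$, $j\geq 0$, be dense open subsets of a complete metric space $X$. Put $g_j(x)=\text{dist}(x,X\setminus G_j)$, or $g_j=1$ if $G_j=X$, and let
\[
Y=\{te_j:t\geq 0,\ j\geq 0\}\subset\ell^2.
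\]
Let $(T_n)$ list the mappings $x\mapsto qg_j(x)e_j$, for $j\geq 0$ and rational $q>0$, each of them infinitely often. A non-empty open set $V\subset Y$ contains a segment $\{te_j:\alpha<t<\beta\}$ with $0<\alpha<\beta$, and then $G_j\subset R(V,\A_\infty)$. So (a) holds.

A universal point is sent by some $T_n$ into each of the open sets $\{te_j:t>0\}$, and so it lies in every $G_j$. Thus (d) yields $\bigcap_jG_j\neq\varnothing$. Applying this to the closures of open balls in $X$ shows that $\bigcap_jG_j$ is dense.
\end{example}

\begin{example}
Separability is needed. Let $T$ be the backward shift on the completely metrizable space $I^{\N}$, where $I$ is uncountable and discrete. The sequences that end in an infinite repetition of a given finite word are dense, so (a) holds for $\A_\infty$. But no orbit is dense.
\end{example}

\begin{example}
Both (U1) and (U2) are needed. Let $T$ be the backward shift on $\{0,1\}^{\N}$, and let $\A$ consist of the sets of positive lower density. Every normal sequence is $\A$-universal. On the other hand, the $G_\delta$-set
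\[
\bigcap_{k\geq 1}\bigcup_{n\geq k}\{x: x_0+\dots+x_{n-1}<n/k\}
\]
contains all finitely supported sequences but no $\A$-universal point. So (d) holds and (c) fails.

Yet $\A$ has a representation satisfying (U2), in which $D$ and $M$ are singletons. It also has one satisfying (U1), namely $D=(0,1)\times\N$, $M=\N$ and
\[
\A_{(t,k),\mu}=\{A:\text{card}(A\cap[0,\mu])\geq t(\mu-k)\}.
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{BaMa26} F. Bayart and \'E. Matheron, On the dynamics of composition operators: supercyclicity, odometers and translations, arXiv:2605.23736.

\bibitem{BaRu15} F. Bayart and I. Z. Ruzsa, Difference sets and frequently hypercyclic weighted shifts, \textit{Ergodic Theory Dynam. Systems} 35 (2015), 691--709.

\bibitem{BoGr18} A. Bonilla and K.-G. Grosse-Erdmann, Upper frequent hypercyclicity and related notions, \textit{Rev. Mat. Complut.} 31 (2018), 673--711; arXiv:1601.07276.

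\bibitem{BGLP22} A. Bonilla, K.-G. Grosse-Erdmann, A. L\'opez-Mart\'{\i}nez and A. Peris, Frequently recurrent operators, \textit{J. Funct. Anal.} 283 (2022), 109713; arXiv:2006.11428.

\bibitem{Bou93} P. S. Bourdon, Invariant manifolds of hypercyclic vectors, \textit{Proc. Amer. Math. Soc.} 118 (1993), 845--847.

\bibitem{GoSh91} G. Godefroy and J. H. Shapiro, Operators with dense, invariant, cyclic vector manifolds, \textit{J. Funct. Anal.} 98 (1991), 229--269.

\bibitem{Gro19} K.-G. Grosse-Erdmann, Frequently hypercyclic bilateral shifts, \textit{Glasg. Math. J.} 61 (2019), 271--286; arXiv:1707.03994.

\bibitem{GrPe11} K.-G. Grosse-Erdmann and A. Peris Manguillot, \textit{Linear chaos}, Springer, London, 2011.

\bibitem{KaGu81} P. K. Kamthan and M. Gupta, \textit{Sequence spaces and series}, Marcel Dekker, New York, 1981.

\bibitem{Leo24} P. Leonetti, Strong universality, recurrence, and analytic P-ideals in dynamical systems, arXiv:2401.01131.

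\bibitem{Rud73} W. Rudin, \textit{Functional analysis}, McGraw-Hill, New York, 1973.

\bibitem{Shk09} S. Shkarin, On the spectrum of frequently hypercyclic operators, \textit{Proc. Amer. Math. Soc.} 137 (2009), 123--134.

\bibitem{XLT07} J. Xiong, J. L\"u and F. Tan, Furstenberg family and chaos, \textit{Sci. China Ser. A} 50 (2007), 1325--1333.

\end{thebibliography}

\end{document}
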